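\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Infinitesimal rigidity for smooth norms]{Infinitesimal rigidity for smooth and partly smooth norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laman-type theorems are obtained for normed spaces in which regular placements need not be dense. In every dimension, a condition on the Taylor series of the norm at a single point is shown to imply that the minimally rigid graphs are given by sparsity counts, which depend only on the infinitesimal isometries. Counts are also found for complex normed spaces. In three dimensions every non-Euclidean $C^\infty$ norm is covered. The minimally rigid graphs are the $(3,3)$-tight graphs if there are finitely many linear isometries, and otherwise they are the edge-disjoint unions of a spanning $(2,3)$-tight graph and a spanning tree.
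\end{abstract}

\maketitle

\section{Introduction}

The rigid graphs of a normed plane are determined by the dimension of its isometry group. The minimal ones are the $(2,3)$-tight graphs in the Euclidean case \cite{Lam} and the $(2,2)$-tight graphs in all other cases. The second statement was proved for $\ell^q$ norms by Kitson and Power \cite{KP}, for polygonal norms by Kitson \cite{K} and in general by Dewar \cite{D}. Kitson and Power raised the corresponding question in higher dimensions, and conjectured that $(d,d)$-tightness is the answer for $(\bR^d,\|\cdot\|_q)$ when $1<q<\infty$, $q\neq2$. Dewar, Kitson and Nixon \cite{DKN} confirmed this for several families of graphs. The closest complete characterisations are those of Dewar and Kitson \cite{DK} for cylindrical norms, and of Cros et al.\ \cite{CAPR} for a constraint which amounts to the double cone norm.

We show that in three dimensions the isometry group again decides the matter, for every non-Euclidean norm which is $C^\infty$ away from the origin (Theorem \ref{ThreeDim}). Strict convexity is not assumed. In arbitrary dimension we obtain a characterisation from a hypothesis at just one point of the unit sphere, with no regularity required elsewhere (Theorem \ref{OnePoint}). The method also gives Laman-type theorems for complex normed spaces, which always have continuous symmetries (Example \ref{Complex}).

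There are two obstacles. The first is that a smooth norm need not have generic placements in any useful sense. A Euclidean ball can be altered on two small caps so as to destroy all its rotations, and then an open set of frameworks remains unaware of the change. We deal with this by expanding the rigidity matrix about collinear placements, which replaces the norm by polynomial constraints. The edges of a suitable matching are made short, and these edges see the whole unit sphere. The second obstacle, familiar from Euclidean $3$-space, is the reduction of vertices of degree five. Here we slide the vertex along the line through two of its neighbours and show that its velocity must be an affine function of its position.

\section{Infinitesimal flexes}

Let $X$ be a real normed space of dimension $d\geq2$. Write $\varphi(x)\in X^*$ for the derivative of the norm at $x$, where this exists, so that $\varphi(tx)=\operatorname{sgn}(t)\varphi(x)$. Graphs $G=(V,E)$ are finite and simple, and multigraphs have no loops. Each edge $e=vw$ is given an arbitrary orientation, and for $p\in X^V$ we put $p_e=p_v-p_w$.

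A family of covectors $(\psi_e)_{e\in E}$ determines a matrix with rows $u\mapsto\psi_e\cdot u_e$. We call the family \emph{independent} if these rows are linearly independent, and we call the elements of the kernel \emph{flexes}. A placement $p$ is \emph{well-positioned} if each $\varphi(p_e)$ exists, and the matrix of the family $(\varphi(p_e))$ is then the \emph{rigidity matrix}.

Let $\fg$ be the Lie algebra of the compact group of linear isometries of $X$. It consists of the linear maps $A$ with $\varphi(x)\cdot Ax=0$ for almost all $x$. The \emph{trivial} flexes are those of the form $u_v=Ap_v+b$ with $A\in\fg$ and $b\in X$. If $d=3$ then $\dim\fg\in\{0,1,3\}$, and the value $3$ occurs only for Euclidean norms.

\begin{definition}
A graph is \emph{independent} in $X$ if some well-positioned placement has a rigidity matrix with independent rows. It is \emph{rigid} if some well-positioned placement has only trivial flexes, and \emph{minimally rigid} if some placement has both properties.
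\end{definition}

A multigraph is \emph{$(k,l)$-sparse} if every subgraph $H$ with an edge satisfies $|E(H)|\leq k|V(H)|-l$, and \emph{$(k,l)$-tight} if also $|E|=k|V|-l$. By Nash-Williams' theorem \cite{NW} the $(k,k)$-sparse multigraphs are the edge-disjoint unions of $k$ forests. In such a multigraph a non-empty set $B$ of vertices is \emph{tight} if it spans $k|B|-k$ edges. Singletons are tight, and so are the union and the intersection of two tight sets which meet.

\begin{definition}
Suppose that $\dim\fg\leq1$. If $\fg=0$ then \emph{$X$-sparse} means $(d,d)$-sparse. If $\fg$ is spanned by a map of rank $k$, then a graph is \emph{$X$-sparse} if it is the edge-disjoint union of a $(k,k+1)$-sparse graph and $d-k$ forests. An $X$-sparse graph with $d|V|-d-\dim\fg$ edges is \emph{$X$-tight}.
\end{definition}

\begin{lemma}\label{Necessity}
Let $\dim\fg\leq1$. Then every independent graph is $X$-sparse. If the converse holds in $X$, then a graph with at least two vertices is rigid if and only if it has a spanning $X$-tight subgraph, and is minimally rigid if and only if it is $X$-tight.
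\end{lemma}

\begin{proof}
This is clear if $\fg=0$. Let $\fg=\bR A$, so that $X=\im A\oplus\ker A$. If $Ap_e=0$ then $\varphi(p_e)$ is fixed by the isometries $e^{tA}$ and so vanishes on $\im A$.

Suppose that the rows at $p$ are independent. By Laplace expansion there is a partition $E=E_0\cup E_1$ such that the restrictions of the covectors to $\im A$ are independent on $E_0$, and their restrictions to $\ker A$ are independent on $E_1$. Thus $E_1$ is a union of $d-k$ forests. Also $Ap_e\neq0$ on $E_0$, so $Ap$ is a non-constant flex of each non-empty subgraph of $E_0$. Hence $E_0$ is $(k,k+1)$-sparse.

If $|V|\geq2$ and $Ap$ is constant, then all covectors vanish on $\im A$. Such a placement has a non-trivial flex and rank less than $d|V|-d-1$. For every other placement the trivial flexes have dimension $d+1$. The remaining assertions follow.
\end{proof}

The next lemma uses the generic covectors of Tay \cite{Tay} and Whiteley \cite{Whi}.

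\begin{lemma}\label{Covectors}
Let $H$ be $(k,k)$-sparse and let $S$ be a set of edges such that $H-S$ is $(k,k+1)$-sparse. Then there exist $q\in(\bR^k)^{V(H)}$ and an independent family $(\psi_e)$ on $H$ such that $q_e\neq0$ and $\psi_e\cdot q_e=0$ for all $e\notin S$.
\end{lemma}

\begin{proof}
Generic covectors are independent on any $(k,k)$-sparse multigraph, as one sees by giving the $i$th forest the $i$th coordinate covector. This applies to $H$, and also to $H-S$ with any one edge $e$ doubled. So some flex $q$ of $H-S$ has $q_e\neq0$, and a generic flex has this property for all $e\notin S$.
\end{proof}

\begin{lemma}\label{Matching}
Every simple $(2,2)$-sparse graph $H$ has a matching $S$ such that $H-S$ is $(2,3)$-sparse.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_m$ be the minimal tight sets with at least two vertices. Two of them share at most one vertex. A cyclic chain of these sets, linked by distinct vertices, would span too many edges. So they can be ordered in such a way that each $B_i$ has at most one vertex in common with the union of its predecessors. That vertex meets at most $|B_i|-1$ of the $2|B_i|-2$ edges in $B_i$. Choose an edge in each $B_i$ which avoids the earlier sets.
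\end{proof}

\section{Polynomial constraints}\label{Polynomial}

In this section the derivative of the norm is replaced by a polynomial or rational map. We work over $\bC$, and \emph{generic} means lying outside a proper algebraic subset. A homogeneous polynomial map is \emph{primitive} if its components have no common factor.

\begin{proposition}\label{Poly}
Let $d\in\{2,3\}$ and let $P:\bC^d\to(\bC^d)^*$ be primitive of degree $r\geq d$, with $\det DP\not\equiv0$. Suppose that no non-zero linear map $A$ satisfies $P(x)\cdot Ax\equiv0$. Then for every $(d,d)$-sparse graph and generic $p$ the family $(P(p_e))$ is independent.
\end{proposition}

We need three lemmas, in which $P$ is as in the proposition. For a two-dimensional subspace $\Pi$ let $\fg_\Pi$ be the space of linear maps $B:\Pi\to\bC^d$ such that $P(x)\cdot Bx=0$ on $\Pi$. If $d=2$ this space is zero.

\begin{lemma}\label{Sections}
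Let $d=3$. For generic $\Pi$ we have $\dim\fg_\Pi\leq1$, and the non-zero elements of $\fg_\Pi$ are injective. If the generic dimension is $1$ then, for generic $a$, the line $\fg_\Pi a$ is a non-constant rational function of the plane $\Pi\ni a$.
\end{lemma}

\begin{proof}
By Bertini's theorem the generic member of the net of curves $P\cdot u=0$ in $\bP^2$ is reduced and irreducible, of degree $r>1$. The lines contained in members of the net therefore form a family of dimension at most one. So for generic $\Pi$ no element of $\fg_\Pi$ has rank one. If $B_1,B_2\in\fg_\Pi$ were independent, then $B_1x\times B_2x$ would have no zero on $\Pi\setminus0$, and $P|_\Pi$ would be its product with a form of degree $r-2>0$. But $P$ has no zero on $\Pi\setminus 0$.

The last assertion follows by the descent argument used for the Grauert--M\"ulich theorem \cite{OSS}. If it failed, then $\fg_\Pi a$ would be spanned by $W(a)$ for a primitive map $W$. On a generic plane, $W$ and a generator of $\fg_\Pi$ are parallel and vanish only at $0$, so they have the same degree. Then $W$ is linear and $P\cdot W\equiv0$, contrary to hypothesis.
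\end{proof}

\begin{lemma}\label{Line}
Let $a,c_0,\dots,c_d\in\bC^d$ be generic. Put $\beta_0(t)=P(a)$ and $\beta_j(t)=P(c_0+ta-c_j)$ for $j\geq1$. If $u_0,\dots,u_d\in\bC^d$ are such that the square matrix with rows $(\beta_j(t),\,\beta_j(t)\cdot u_j)$ is singular for all $t$, then $u_1=\dots=u_d$.
\end{lemma}

\begin{proof}
We may take $c_0=u_0=0$. Let $H=\ker P(a)$ and let $\bar P(x)$ be the restriction of $P(x)$ to $H$. Since $a$ is generic, the cone $\bar P^{-1}(0)$ has dimension one. By homogeneity every fibre of $\bar P$ has dimension at most one. Hence the tuples $(x_1,\dots,x_d)$ for which the $\bar P(x_j)$ fail to span $H^*$ form a set of codimension at least two. A generic line with direction $(a,\dots,a)$ misses this set. So $\beta_1(t),\dots,\beta_d(t)$ span $H^*$ for every $t\in\bC$.

It follows that the equations
\[
\beta_j(t)\cdot w(t)=\beta_j(t)\cdot u_j\qquad(1\leq j\leq d)
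\]
have a unique solution $w(t)\in H$ and that it is a polynomial in $t$. On $H$ we have $\beta_j(t)=-t^{r-1}DP(a)c_j+O(t^{r-2})$, and the leading coefficients span $H^*$ because $DP(a)$ is invertible. The right hand sides have degree at most $r$. Therefore $w(t)=w_0+tw_1$.

Let $\Pi_j$ be the span of $a$ and $c_j$. The $j$th equation now says that the linear map $a\mapsto w_1$, $c_j\mapsto u_j-w_0$ belongs to $\fg_{\Pi_j}$. If $d=2$ this map is zero. If $d=3$ then $w_1\in\fg_{\Pi_1}a\cap\fg_{\Pi_2}a=0$ by Lemma \ref{Sections}, so the map is not injective and is again zero. Thus $u_j=w_0$ for $j\geq1$.
\end{proof}

\begin{lemma}\label{Ksix}
If $d=3$ then the family $(P(p_e))$ on $K_6$ is independent for generic $p$.
\end{lemma}

\begin{proof}
Suppose not, and write $f_A(x)=P(x)\cdot Ax$. Place the vertices at $c_1=0,c_2,c_3,c_4,Ta,Tb$ and write their velocities as $Ac_1,\dots,Ac_4,Tw,Tw'$. At each of the last two vertices subtract the row of the edge to $c_1$ from those of the edges to $c_2,c_3,c_4$. Rescale the rows and let $T\to\infty$. We find that the fifteen equations
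\begin{gather*}
f_A(c_i-c_j)=0\quad(i<j),\qquad P(a-b)\cdot(w-w')=0,\\
P(a)\cdot w=0,\qquad DP(a)^{\top}w=-A^{\top}P(a),\\
P(b)\cdot w'=0,\qquad DP(b)^{\top}w'=-A^{\top}P(b)
\end{gather*}
have a non-zero solution. Take $c,a,b$ generic, so that $A\neq0$. Adding the vertices of $K_4$ one at a time shows that the first six equations are independent. They define a three-dimensional space $\mathcal A$ of maps, and hence a net of curves $f_A=0$. By Euler's identity the equations $P(a)\cdot w=P(b)\cdot w'=0$ may be replaced by $f_A(a)=f_A(b)=0$. These determine $A\in\mathcal A$ up to a scalar, and a generic member of $\mathcal A$ arises in this way. Scaling $a$ and $b$ separately leaves $A$ unchanged and scales $w$ and $w'$ by the same factors. So the map $B:a\mapsto w,\ b\mapsto w'$ lies in $\fg_\Pi$, where $\Pi$ is spanned by $a$ and $b$.

Suppose that $B=0$. Then $A^{\top}P(a)=A^{\top}P(b)=0$. So $\mathcal A$ is a linear space of maps of rank at most one whose images vary, and it must consist of all maps $x\mapsto\ell(x)u$ for a fixed linear form $\ell\neq0$. This gives $\ell(c_j)P(c_j)=0$ for $j=2,3,4$, which is impossible.

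Hence $w$ spans $\fg_\Pi a$. If $b$ moves along the curve $f_A=0$ then $A$ and $w$ are unchanged, so by Lemma \ref{Sections} the plane $\Pi$ is unchanged. Thus a generic line of $\bP^2$ is a component of a member of the net. In particular the net is not composed with a pencil, and by Bertini's theorem it consists of the products of a fixed form $F$ with all linear forms. This form vanishes at each $c_i-c_j$.

Let $\mathcal V$ be the nine-dimensional space of all forms $f_A$, and let $\mathcal F$ be the space of forms whose products with linear forms all lie in $\mathcal V$. The directions of a $4$-cycle in $K_4$ are four generic points of $\bP^2$, and we have found a non-zero member of $\mathcal F$ vanishing at them. So $\dim\mathcal F\geq5$. On the other hand, restriction of $\mathcal V$ to a generic plane $\Pi=\ker\ell$ has rank $6-\dim\fg_\Pi\geq5$ and annihilates $\ell\mathcal F$. So $\dim\mathcal F\leq4$, a contradiction.
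\end{proof}

\begin{proof}[Proof of Proposition \ref{Poly}]
We prove more. Let $G$ be a $(d,d)$-sparse multigraph with edges of two kinds. \emph{Bars} form a simple graph and carry the covectors $P(p_e)$, while \emph{free} edges carry generic covectors. We show by induction on $|V|$ that this family is independent. Note that if two vertices of a smaller such multigraph lie in no common tight set, then a free edge may be added between them, and so some flex gives them different velocities.

Choose a vertex $v$ of degree $m\leq2d-1$ and put $K=G-v$. Let $e_j=vv_j$, $0\leq j<m$, be the edges at $v$. Let $c_j=p_{v_j}$ if $e_j$ is a bar, and let $c_j$ be a new generic point otherwise. It suffices to find a position $z$ for $v$ such that the family is independent when each $e_j$ carries $P(z-c_j)$. This is immediate if $m\leq d$. Call two indices equivalent if the corresponding vertices lie in a common tight set of $K$. By sparsity each class has at most $d$ members.

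Let $m=d+1$. We may assume that $1$ and $2$ are inequivalent, so that $K$ has a flex $u$ with $u_{v_1}\neq u_{v_2}$. A dependence among the rows of $G$ involves the rows at $v$, since $K$ is independent. Evaluating it on the columns of $v$ and on $u$ shows that the matrix with rows $(P(z-c_j),\,P(z-c_j)\cdot u_{v_j})$ is singular. By Lemma \ref{Line} this fails for some $z$ on a generic line through $c_0$.

There remains the case $d=3$, $m=5$. Call a pair $\{i,j\}$ \emph{blocked} if $e_i$ and $e_j$ are bars and $K$ has a bar $v_iv_j$. Suppose first that some inequivalent pair, say $\{0,4\}$, is not blocked and that its complement $\{1,2,3\}$ is not a class. Form $K'$ by adding to $K$ an edge $v_0v_4$ with covector $P(c_4-c_0)$. This is a bar if $e_0$ and $e_4$ are bars, and is free otherwise. The multigraph $K'$ is sparse and hence independent. No tight set of $K'$ contains all the $v_j$, since adjoining $v$ would violate the sparsity of $G$. A tight set containing $v_1,v_2,v_3$ would therefore be tight in $K$, which we have excluded. So $K'$ has a flex which is not constant on $\{v_1,v_2,v_3\}$. For $z=c_0+t(c_4-c_0)$ with $t\neq0,1$, the rows of $G$ span the same space as the rows of $K'$ together with those of $e_0,\dots,e_3$. Lemma \ref{Line} now applies as before.

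Suppose that there is no such pair. If some class had three members, then a vertex $v_i$ outside it would be joined by bars to three vertices of the corresponding tight set, and so would belong to the class. Hence there are $k\geq3$ classes, each with at most two members, and all $5+k$ inequivalent pairs are blocked. Fewer than $3(k-1)$ edges run between $k$ distinct maximal tight sets, so $k=5$. Thus $v$ and its neighbours span a copy of $K_6$ made of bars. By the count used for $K'$ we may add two free edges to $K$ in succession, between neighbours of $v$, and preserve sparsity. The resulting $|E|-3$ rows are independent. By Lemma \ref{Ksix} the two new rows lie in the row space of $K_6$. Three rows at $v$ are independent modulo all of these, so $G$ has rank $|E|$.
\end{proof}

We also need the rotationally symmetric counterpart.

\begin{proposition}\label{Rotational}
Let $g$ be a non-constant rational function of one variable with no pole at $0$, and put $\rho=x^2+y^2$ and $h=z\,g(z^2/\rho)$. Let $G$ be the edge-disjoint union of a $(2,3)$-sparse graph $L$ and a forest $F$. Then for generic $p_v=(x_v,y_v,z_v)$ the family $(x_e,y_e,h(p_e))$ is independent.
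\end{proposition}

\begin{proof}
Suppose that $g$ has a pole $\lambda\in\bC\setminus0$. Choose the points $(x_v,y_v)\in\bR^2$ generically, and choose complex numbers $z_v$ with $z_e=\sqrt\lambda\sqrt{\rho_e}$ on $F$, using generic additive constants for the components of $F$. As $G$ is simple, $z_e^2/\rho_e$ is a non-constant function of these choices for each $e\in L$, and so it avoids the poles of $g$. After clearing denominators the edges of $F$ carry the covector $(0,0,1)$. The horizontal parts of the rows of $L$ are independent by Laman's theorem, and the result follows.

Otherwise $g$ is a polynomial of degree $j\geq1$. Put $r=2j+1$. Scale the $z$-coordinates to infinity, rescaling the vertical columns, and make a linear change of the horizontal coordinates. It is then enough to treat the covectors $(q_e,\,z_e^r/\rho_e^j)$, where $q=(\xi,\eta)$ and $\rho=\xi\eta$.

Again we prove more. Edges with these covectors are \emph{bars}, and they form a simple graph. We also allow \emph{horizontal} edges with covector $(q_e,0)$, \emph{vertical} edges with covector $(0,0,1)$, and \emph{planar} vertices, which have only the two horizontal columns and meet only horizontal edges. Suppose that the bars can be relabelled as horizontal or vertical so that the horizontal edges form a $(2,3)$-sparse graph and the vertical edges form a forest. We show that the rows are independent, by induction on the number of bars plus the number of columns.

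There are fewer rows than columns. So there is a planar vertex $v$ of degree at most $3$, or a non-planar vertex $v$ of degree at most $5$. In the first case apply an inverse Henneberg move to the $(2,3)$-sparse graph \cite{Lam}, making the new edge horizontal if there is one, and restore $v$ by the usual placement. In the second case suppose that $v$ meets no bar. Use one vertical row at $v$, if there is one, to clear its vertical column, and then delete that row and column. This contracts an edge of the forest and makes $v$ planar.

Finally let $v$, placed at $(q,z)$, meet $b\geq1$ bars with other ends at $(q_i,z_i)$. Put $\rho_i=(\xi-\xi_i)(\eta-\eta_i)$ and replace the vertical entries of these bars by indeterminates $h_i$. By induction the rows are independent when these bars are relabelled. So there is a non-zero maximal minor
\[
D=\sum_{S\subseteq\{1,\dots,b\}}D_S(q)\prod_{i\in S}h_i .
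\]
If $b\geq3$ we choose it to include the three columns of $v$. Note that $D_S$ does not involve $z$ and that $\deg D_S\leq5-|S|$. Assume that $D$ vanishes on substituting $h_i=(z-z_i)^r/\rho_i^j$. We shall deduce that every $D_S$ is zero, using three facts.

(a) For at most three indices, the products $\prod_{i\in S}(z-z_i)^r$ are linearly independent. Indeed, by Vandermonde's determinant a non-trivial combination of the products with $|S|=2$ has degree at least $2r-2>r$, and one with $|S|=1$ has degree at least $r-2>0$.

(b) Any $r+1$ of the polynomials $1,(z-z_i)^r$ are linearly independent. So a non-trivial relation among five of them requires $r=3$, is unique up to a factor, and involves all five.

(c) If $b=5$ then no non-trivial relation $\sum_{i\neq1}\lambda_i\rho_i(q-q_i)=0$ with constant coefficients holds on the line $\xi=\xi_1$. For the numbers $\lambda_i(\xi_1-\xi_i)$ would give a dependence among the four vectors $(1,\eta_i,\eta_i^2,\xi_i)$.

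The case $b\leq3$ follows from (a). In general, multiplying by $\rho_1^j$ gives
\begin{equation}\label{Residue}
\sum_{S\ni1}D_S\prod_{i\in S\setminus1}h_i=0\quad\text{on the lines }\xi=\xi_1\text{ and }\eta=\eta_1,
\end{equation}
and similarly for the other indices.

Let $b=4$. By \eqref{Residue} and (a), $\rho_i$ divides $D_S$ for each $i\in S$, and so $D_S=0$ for $|S|\geq2$. If $D_\emptyset=0$ we finish by (b). Otherwise $v$ has a fifth edge, which is vertical, so that $\deg D_i\leq3$. By (b), $D_i=\lambda_i\rho_iD_\emptyset$ with non-zero constants $\lambda_i$, and so $\deg D_\emptyset\leq1$. But $D_\emptyset$ vanishes at the four generic points $q_i$, a contradiction.

Let $b=5$. Eliminating the rows not at $v$, we may take $D$ to be the determinant with rows
\[
(q-q_i,\ h_i,\ \alpha_i+\mu_ih_i,\ \beta_i+\nu_ih_i),
\]
where $\alpha_i,\beta_i$ are affine in $q$ and $\mu_i,\nu_i$ are constants. Thus $D_S=0$ unless $1\leq|S|\leq3$. Multiply \eqref{Residue} by $\rho_2^j$, put $q=(\xi_1,\eta_2)$ and use (a). This shows that
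\[
D_{123}=\pm\det(1,\mu_i,\nu_i)_{i\leq3}\,\det(q-q_4,q-q_5)
\]
vanishes at that point, where the last factor does not. By symmetry $D_S=0$ for all triples $S$, and after column operations we may assume that all $\mu_i=0$.

Now $D_{1i}=(\nu_1-\nu_i)\omega_i$, where $\omega_2,\dots,\omega_5$ are the signed maximal minors of the matrix with rows $(q-q_i,\alpha_i)$, $i\neq1$. These satisfy $\sum\omega_i(q-q_i)=0$. If \eqref{Residue} were a non-trivial relation on $\xi=\xi_1$, then (b) would give $D_{1i}=\lambda_i\rho_iD_1\not\equiv0$ there, contrary to (c). So $D_{1i}$ vanishes on this line, and by symmetry on four lines. Hence $D_S=0$ for all pairs $S$. We are left with $\sum D_ih_i=0$, where the $D_i$ are signed minors satisfying $\sum D_i(q-q_i)=0$. If they were not all zero then by (b) they would be proportional to $\lambda_i\rho_i$, again contrary to (c).
\end{proof}

\section{Norms with a smooth point}

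We return to a real normed space $X$ of any dimension $d\geq2$, and suppose only that the norm is $C^\infty$ near a point $a\neq0$. Choose coordinates $x=(t,\xi)\in\bR\times\bR^{d-1}$ with $a=(1,0)$, and let $\hat\varphi(s)$ be the formal Taylor series of $\varphi(1,s)$ at $s=0$.

\begin{definition}
The point $a$ is \emph{curved} if $\det(\hat\varphi,\partial_1\hat\varphi,\dots,\partial_{d-1}\hat\varphi)$ is a non-zero series. A \emph{tangent field at $a$} is a homogeneous polynomial map $W:X\to X$ such that $\varphi(x)\cdot W(x)$ vanishes to infinite order at $a$. It is \emph{global} if $\varphi\cdot W=0$ wherever $\varphi$ is defined. We write $\tau(a)$ for the rank of the set of tangent fields at $a$ over the field of rational functions.
\end{definition}

Thus $a$ is curved if the Gauss curvature of the sphere through $a$ does not vanish to infinite order there. The main result of this section is the following.

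\begin{theorem}\label{OnePoint}
Let $X$ be a finite dimensional normed space which has a curved point $a$ with $\tau(a)\leq1$. Then $\dim\fg\leq1$, and a graph is independent in $X$ if and only if it is $X$-sparse. A graph with at least two vertices is minimally rigid if and only if it is $X$-tight.
\end{theorem}

Let $\phi_1,\dots,\phi_\kappa$ be components of $\hat\varphi$ which form a basis, over $\bR(s)$, for the span of all its components. Clearing denominators gives
\begin{equation}\label{Expansion}
\delta(s)\hat\varphi(s)=\sum_{\nu=1}^\kappa\phi_\nu(s)P_\nu(1,s),
\end{equation}
where $\delta$ is a non-zero polynomial and the $P_\nu:X\to X^*$ are homogeneous polynomial maps of a common degree $N$, linearly independent over the rational functions. A field $W$ is tangent at $a$ exactly when $P_\nu\cdot W=0$ for all $\nu$. Hence $\tau(a)=d-\kappa$. Let $\mathcal P_a$ be the set of polynomial maps $X\to X^*$ which annihilate all tangent fields at $a$. Its members are combinations of the $P_\nu$ with rational function coefficients.

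Linear independence over rational functions was used in \cite{CAPR} for square roots of Euclidean distances. The next proposition applies that idea to an arbitrary Taylor series.

\begin{proposition}\label{Transfer}
Let $S$ be a matching in a graph $G$, with $S=\emptyset$ if $X$ has a non-zero global tangent field. Suppose that $G$ has an independent family $(\psi_e)$ such that $\psi_e=Q_e(p_e)$ for $e\notin S$, where $p\in X^V$ and $Q_e\in\mathcal P_a$. Then $G$ is independent in $X$.
\end{proposition}

\begin{proof}
Let $\Delta$ be a maximal minor which is non-zero at $(\psi_e)$. It is a multilinear function of the covectors. Suppose that it vanishes at $(\varphi(p_e))$ for every well-positioned $p$.

\emph{The edges in $S$.} Take the vectors $x_e=p_e$, $e\in S$, as part of a linear coordinate system $(x,y)$ on $X^V$, and expand
\[
0=\sum_{\iota:S\to\{1,\dots,d\}}\Delta_\iota(x,y)\prod_{e\in S}\varphi_{\iota(e)}(x_e).
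\]
Here $\Delta_\iota$ is the minor with coordinate covectors on $S$. Choose a placement $p^0_v=t^0_va$ in which two vertices coincide exactly when they are matched by $S$. Since $G$ is simple, each $\Delta_\iota$ is $C^\infty$ near $p^0$. We claim that it vanishes to infinite order there.

Fix $(0,y)$ near $p^0$. Suppose that $m$ is the least degree in which some $\Delta_\iota(\cdot,y)$ has a non-zero Taylor term at $0$, and let $T_\iota$ be the terms of that degree. Replace $x$ by $\epsilon x$, divide by $\epsilon^m$ and let $\epsilon\downarrow0$. We obtain
\[
\sum_\iota T_\iota(x)\prod_{e\in S}\varphi_{\iota(e)}(x_e)=0
\]
whenever each $\varphi(x_e)$ exists. If $S\neq\emptyset$ there is no non-zero global tangent field, so by homogeneity the components of $\varphi$ satisfy no non-trivial linear relation with polynomial coefficients. Applying this to one $x_e$ at a time gives $T_\iota=0$ for all $\iota$. This contradiction, for every nearby $y$, proves the claim.

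\emph{Passage to power series.} Write $p_v=(t_v,\xi_v)$. For $F\subseteq E$ let $\mathcal R_F$ be the ring generated over $\bR$ by the $t_v$ and by the $t_e^{-1}$ with $e\in F$. Near $p^0$ we have $\varphi(p_e)=\pm\varphi(1,\xi_e/t_e)$ for $e\notin S$. So, up to sign, the Taylor series of $\Delta_\iota$ in the variables $\xi_v$ is the element of $\mathcal R_{E\setminus S}[[\xi]]$ obtained by giving each $e\notin S$ the covector $\hat\varphi(\xi_e/t_e)$. Its coefficients are rational functions which vanish to infinite order at $t^0$. Hence the series is zero.

\emph{The remaining edges.} Suppose that $\Delta$ is zero in $\mathcal R_F[[\xi]]$ when the edges in $F$ carry $\hat\varphi(\xi_e/t_e)$ and the others carry given polynomial covectors. Let $e\in F$. Multiplying by $t_e^N\delta(\xi_e/t_e)$ and using \eqref{Expansion} gives
\[
\sum_\nu\phi_\nu(\xi_e/t_e)\,\Delta^\nu=0,
\]
where $\Delta^\nu\in\mathcal R_{F\setminus e}[[\xi]]$ is the minor in which $e$ carries $P_\nu(p_e)$. Use linear coordinates $(t_e,t')$ and $(\xi_e,\xi')$. No other $t_f$ is proportional to $t_e$, so each $\Delta^\nu$ expands as a power series in $t_e,\xi_e,\xi'$ over the field $\bR(t')$. The series $\phi_\nu(\xi_e/t_e)$ has total degree zero in $(t_e,\xi_e)$. Take the coefficient of a monomial in $\xi'$, and then the part of a given total degree in $(t_e,\xi_e)$. On putting $t_e=1$ we have a linear relation among the $\phi_\nu(s)$ with coefficients in $\bR(t')[s]$. Expanding in a basis of $\bR(t')$ over $\bR$ shows that this relation is trivial. So every $\Delta^\nu$ is zero.

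By induction, $\Delta$ vanishes identically in $p$ whenever the edges of $S$ carry coordinate covectors and each other edge carries one of the $P_\nu(p_e)$. By multilinearity it vanishes at $(\psi_e)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OnePoint}]
If $\tau(a)=0$ then $\fg=0$ and $\mathcal P_a$ contains the constant covectors. So the result follows from Proposition \ref{Transfer}, Nash-Williams' theorem and Lemma \ref{Necessity}.

Let $\tau(a)=1$. The tangent fields are then the polynomial multiples of one primitive field $W$, and $W$ is not constant since $a$ is curved. Hence $\fg\subseteq\bR W$. If $W(y)\neq0$ and $\psi\cdot W(y)=0$ then $\psi=Q(y)$ for some $Q\in\mathcal P_a$. Indeed, with $\theta\cdot W(y)=1$ we may take
\[
Q(x)=(\theta\cdot W(x))\psi-(\psi\cdot W(x))\theta.
\]
By Lemma \ref{Necessity} it suffices to show that an $X$-sparse graph $G$ satisfies the hypothesis of Proposition \ref{Transfer}.

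Suppose that $\fg=\bR W$, with $W$ of rank $k$. Apply Lemma \ref{Covectors} in $\im W$ to the $(k,k+1)$-sparse part of $G$, with $S=\emptyset$. Choose $p$ with $Wp_v=q_v$ and extend the covectors by zero on $\ker W$. Give the $d-k$ forests the members of a basis of the annihilator of $\im W$. This family is as required.

Suppose that $\fg=0$. Split $G$ into a $(2,2)$-sparse graph $H$ and forests $F_3,\dots,F_d$. The complex zero set of $W$ has codimension at least two. So, in generic coordinates, the first two components $W_1,W_2$ restrict to coprime forms on a generic plane $\Pi$. We claim that for generic $p\in\Pi^V$ there is an independent family on $H$, supported on the first two coordinates, with
\[
\psi_e=(W_2(p_e),-W_1(p_e),0,\dots,0)\qquad(e\notin S),
\]
where $S$ is a matching allowed by Proposition \ref{Transfer}.

If $\deg W\geq2$, no non-zero linear field on $\Pi$ is parallel to $(W_1,W_2)$. The claim, with $S=\emptyset$, is then Proposition \ref{Poly} for the plane. If $\deg W=1$, there is no non-zero global tangent field, since it would be a multiple of $W$ and would force $W\in\fg$. In this case $(W_1,W_2)$ is an isomorphism from $\Pi$ to $\bR^2$, and the claim follows from Lemmas \ref{Matching} and \ref{Covectors}.

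Give each $e\in F_i$ the $i$th coordinate covector, plus a combination of the first two chosen so that $\psi_e\cdot W(p_e)=0$. The resulting matrix is block triangular and its rows are independent.
\end{proof}

\begin{example}\label{Complex}
Let $1<q<\infty$, with $q$ not an even integer, and let $n\geq2$. Give $\bC^n$ the norm $(\sum_j|\ell_j(z)|^q)^{1/q}$, where the $\ell_j$ are pairwise non-proportional complex linear forms which span the dual space. A point $a$ at which no $\ell_j$ vanishes is curved, and near it $\varphi$ is proportional to $\sum_j\rho_j^{q/2-1}d\rho_j$, where $\rho_j=|\ell_j|^2$. In the complexification of the underlying real space, continuation around the hyperplane $\ell_j=0$ multiplies the $j$th term by $e^{\pi iq}\neq1$ and fixes the others. So the tangent fields at $a$ are those annihilated by every $d\rho_j$.

For the forms $z_1,\dots,z_n,z_1+z_2,\dots,z_1+z_n$ we have $\tau(a)=1$, and $\fg$ is spanned by multiplication by $i$. By Theorem \ref{OnePoint} the minimally rigid graphs with at least two vertices are the $(2n,2n+1)$-tight graphs.

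For the forms $z_1,\dots,z_n$ we have the complex $\ell^q$ norm. Here $d\rho_j\in\mathcal P_a$ is the Euclidean constraint in the $j$th coordinate plane. Proposition \ref{Transfer} and Laman's theorem show that every edge-disjoint union of $n$ graphs which are $(2,3)$-sparse is independent, and Laplace expansion gives the converse. The minimally rigid graphs with at least two vertices are therefore the edge-disjoint unions of $n$ spanning $(2,3)$-tight graphs.
\end{example}

\section{Smooth norms in three dimensions}

For $C^\infty$ norms on $\bR^3$ the hypothesis on tangent fields can be removed.

\begin{theorem}\label{ThreeDim}
Let $X$ be a three-dimensional non-Euclidean normed space whose norm is $C^\infty$ on $X\setminus0$, and let $G$ be a graph with at least two vertices.
\begin{enumerate}
\item If $X$ has finitely many linear isometries, then $G$ is minimally rigid if and only if it is $(3,3)$-tight.
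\item If $X$ has infinitely many linear isometries, then $G$ is minimally rigid if and only if it is the edge-disjoint union of a spanning $(2,3)$-tight graph and a spanning tree.
\end{enumerate}
In both cases the independent graphs are the $X$-sparse graphs.
\end{theorem}

The following lemma identifies the norms to which Theorem \ref{OnePoint} does not apply.

\begin{lemma}\label{Rational}
Let $X$ be as in the theorem and suppose that $\tau(a)=2$ at every curved point. Then there is a primitive map $P:X\to X^*$ of odd degree, with $\det DP\not\equiv0$, such that $\varphi\wedge P=0$ on $X\setminus0$.
\end{lemma}

\begin{proof}
The set $\Omega$ of curved points of the unit sphere $\Sigma$ is open. It contains a point of greatest Euclidean length, so it is not empty. For $a\in\Omega$ we have $\kappa=1$ in \eqref{Expansion}. So there is a primitive $P_a$ such that the homogeneous maps $Q$ for which $\varphi\wedge Q$ vanishes to infinite order at $a$ are exactly the multiples of $P_a$. Vanishing to infinite order is a closed condition on $(a,Q)$. By compactness, $r(a)=\deg P_a$ is therefore lower semicontinuous.

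Suppose that $r$ is constant on an open set. There the line $\bR P_a$ is locally the kernel of a finite smooth system of linear equations of constant rank, so $P_a$ may be chosen to depend smoothly on $a$. Differentiating the equations $\partial^\gamma(\varphi\wedge Q)(a)=0$ at $Q=P_a$ with respect to $a$, we find that the derivatives of $P_a$ satisfy the same equations. So the line $\bR P_a$ is locally constant.

Let $Z$ be the relatively closed set of points of $\Omega$ near which $r$ is not constant, and suppose that $Z\neq\emptyset$. By Baire's theorem there is an open disc $B\subseteq\Omega$ meeting $Z$ such that $r$ is bounded on $Z\cap B$. Let its maximum there be attained at $b$. On each component of $B\setminus Z$ the line $\bR P_a$ is constant, and by continuity it agrees with the line at a boundary point in $Z\cap B$. So $r\leq r(b)$ on $B$. Lower semicontinuity now makes $r$ constant near $b$, a contradiction.

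Thus $\varphi\wedge P=0$ on a component $\Omega'$ of $\Omega$, for a single primitive $P$. At any point of the closure of $\Omega'$, the series $P(1,s)$ is the product of $\hat\varphi$ and a non-zero scalar series. By Euler's identity, such a point is curved if and only if $\det DP\not\equiv0$. So $\det DP\not\equiv0$ and $\Omega'$ is closed, whence $\Omega'=\Sigma$.

Finally, $P=\mu\varphi$ on $\Sigma$, where $\mu$ is continuous and has only finitely many zeros. So $\mu$ does not change sign. As $\varphi$ is odd, $P$ has odd degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThreeDim}]
We have $\dim\fg\leq1$, and a non-zero element of $\fg$ has rank two. By Lemma \ref{Necessity} it suffices to show that $X$-sparse graphs are independent. By Theorem \ref{OnePoint} we may assume that Lemma \ref{Rational} applies. Then $P\in\mathcal P_a$ for every $a$, and $\fg$ consists of the real linear maps $A$ with $P(x)\cdot Ax\equiv0$. If $P$ were linear this space would have dimension at least three, so $\deg P\geq3$. By Proposition \ref{Transfer} we need only show that $(P(p_e))$ is independent for generic $p$.

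If $\fg=0$ then there are no non-zero complex solutions $A$ either, and this is Proposition \ref{Poly}.

Otherwise choose coordinates in which $\fg$ generates the rotations about the $z$-axis. The reflection $z\mapsto-z$ is also an isometry, being the product of $-I$ and a half-turn. So $P$ is proportional to $(x,y,h)$, where $h$ is rational, rotation invariant, homogeneous of degree one and odd in $z$. Hence $h=z\,g(z^2/\rho)$ for a rational function $g$, which is not constant because $\deg P>1$. On the plane $z=0$ the covector $\varphi$ is horizontal, so $g$ has no pole at $0$. Proposition \ref{Rotational} completes the proof.
\end{proof}

\begin{corollary}
Every $8$-connected graph is rigid in every space $X$ as in Theorem \ref{ThreeDim}. If $X$ has finitely many linear isometries then every $6$-edge-connected graph is rigid.
\end{corollary}

\begin{proof}
A $6$-edge-connected graph has three edge-disjoint spanning trees \cite{NW61}. An $8$-connected graph has a spanning $(2,3)$-tight subgraph and a spanning tree which are edge-disjoint \cite{CDS}.
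\end{proof}

\begin{remark}
In case (2) of the theorem the Maxwell count alone is not sufficient. Join four copies of $K_6-e$ in a ring, with consecutive copies sharing one vertex and the four shared vertices distinct. The resulting graph has $20$ vertices and is $(3,4)$-tight. Its $(2,3)$-sparse subgraphs have at most $36$ edges, whereas $37$ are needed.
\end{remark}

\section{Further directions}

Our results do not cover every norm on $\bR^3$. A polyhedral norm has no curved point, and the argument gives no characterisation for $(\bR^3,\|\cdot\|_\infty)$. Nor does it cover non-smooth norms whose curved parts all lie on ellipsoids centred at the origin. We expect that Theorem \ref{ThreeDim} holds for these as well.

Proposition \ref{Transfer} is valid in all dimensions. What is missing for $d\geq4$ is an analogue of Proposition \ref{Poly}, and for this reason we have not settled the conjecture of \cite{KP}. For $P=(x_1^3,\dots,x_d^3)$ such an analogue would be exactly the case $q=4$ of that conjecture. Placing a vertex on the line through two neighbours accounts for one of its edges, and in three dimensions this leaves a condition on a single flex. A vertex of degree $2d-1$ leaves a condition on a space of $d-2$ flexes, to which the linear argument of Lemma \ref{Line} does not apply.

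\end{document}
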